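\documentclass[fleqn,reqno]{amsart}
\usepackage{amsfonts,amsmath,amsthm,amssymb}

\newcommand{\C}{\mathbb C}
\newcommand{\bi}{{\mathbf i}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{corollary}{Corollary}[section]
\theoremstyle{remark}
\newtheorem{remark}{Remark}[section]

\begin{document}

\title[On the second lower central series quotient]
{On the second lower central series quotient of a free associative algebra}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
For the free associative algebra $A_n$, let
$B_2(A_n)=[A_n,A_n]/[A_n,[A_n,A_n]]$. Dobrovolska, Kim and Ma obtained an
explicit basis of this space from the Feigin--Shoikhet isomorphism. We give
a short, self-contained proof of their theorem, which uses one commutator
identity and induction on $n$. The Feigin--Shoikhet isomorphism follows as a
corollary.
\end{abstract}

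\maketitle

\section{Introduction}

The lower central series of an associative algebra $A$ is given by $L_1=A$
and $L_{k+1}=[A,L_k]$, and its successive quotients are denoted by
$B_k(A)=L_k/L_{k+1}$. We are concerned with $B_{n,2}=B_2(A_n)$, where
$A_n=\C\langle x_1,\ldots,x_n\rangle$.

Feigin and Shoikhet \cite{FS} identified $B_{n,2}$ with the closed polynomial
forms of positive even degree on $\C^n$. Dobrovolska, Kim and Ma
\cite[Theorem 3.1]{DKM} then found a basis of $B_{n,2}$ made of commutators
of monomials. Their proof takes the dimension from \cite{FS}, computes the
forms attached to the proposed basis, and shows by a block decomposition that
a matrix of signs is invertible. They also gave a direct proof for $n\le 3$,
and noted that they could not extend it to larger $n$.

Much of the difficulty of this route lies in the theorem of \cite{FS}. Its
original proof uses cyclic homology and representations of the Lie algebra of
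vector fields. Etingof's appendix to \cite{DKM} replaces the representation
theory by the Hochschild--Kostant--Rosenberg theorem. The simplest proof we
know is that of Abughazalah and Etingof \cite[Theorem 2.17]{AE}. It finds a
normal form for $A_n/A_nL_3$, identifies this algebra with the even forms
under the Fedosov product, and then proves $L_2\cap A_nL_3=L_3$ by means of
the Poincar\'e lemma and the Koszul complex.

In this paper we prove the basis theorem directly for all $n$, assuming none
of these results. The idea is to prove a second statement along with it. If
the brackets $[u,v]$ are the proposed basis and $t$ is a new letter, we also
keep track of the brackets $[uv,t]$. When a generator is added, each of the
two families turns into one copy of itself and one copy of the other. This
gives both spanning and linear independence, without normal forms,
differential forms, homology or matrices of signs.

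Section 2 contains the commutator identity that we need. In Section 3 we state
and prove the theorem. In Section 4, which is not needed for the proof, we
deduce the Feigin--Shoikhet isomorphism.

\section{Commutators modulo $L_3$}

\subsection{Notation}
From now on $A$ is the free unital $\C$-algebra on the letters
$t,x_1,x_2,\ldots$, and $L_k=L_k(A)$, $B=L_2/L_3$. For
$\bi=(i_1,\ldots,i_n)$, let $A[\bi]$ and $B[\bi]$ be the components of degree
$i_k$ in $x_k$ for $k\le n$ and of degree $0$ in all other letters. Thus
$B[\bi]=B_{n,2}[\bi]$. We write $1^n$ for $(1,\ldots,1)$. A
\emph{substitution} is an algebra endomorphism of $A$; letters whose images
are not specified are fixed. Substitutions preserve each $L_k$, so they act
on $B$.

Let $\{a,b\}$ be the class of $[a,b]$ in $B$. It is zero if $a$ or $b$ lies
in $L_2$. Together with the identity $[a,bc]=[ab,c]+[ca,b]$, this gives
\begin{equation}\label{rules}
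\{ab,c\}=\{ba,c\},\qquad \{a,bc\}=\{ab,c\}+\{ac,b\}.
\end{equation}
If $a$ and $b$ are words, repeated use of the second rule writes $\{a,b\}$ as
a sum of brackets $\{aw,y\}$, where $w$ is a word and $y$ is a letter. In
particular, for a letter $x$ and $m\ge1$,
\begin{equation}\label{power}
\{a,x^m\}=m\{ax^{m-1},x\}.
\end{equation}

\subsection{Moving a factor}
The next lemma describes the effect of moving a factor to the right end of the
first argument of a bracket.

\begin{lemma}\label{Move}
For all $a,b,c,d\in A$,
\begin{equation}\label{move}
\{abc,d\}-\{acb,d\}=\{[a,b]c,d\}=-\{[a,b]d,c\}.
\end{equation}
This element is zero if $c=d$ or if $a\in L_2$. In particular,
$\{\ell c,d\}=0$ for $\ell\in L_3$.
\end{lemma}

\begin{proof}
By \eqref{rules} we have $\{acb,d\}=\{bac,d\}$ and
\[
\{[a,b]c,d\}+\{[a,b]d,c\}=\{[a,b],cd\}=0,
\]
which proves \eqref{move}. Its middle expression is skew-symmetric in $a,b$,
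its left expression is skew-symmetric in $b,c$, and its last equality is
skew-symmetry in $c,d$. So the element is skew-symmetric in all four
arguments. It vanishes when $a=b$, hence when $c=d$. It vanishes when
$d\in L_2$, hence when $a\in L_2$.
\end{proof}

\begin{remark}
The content of this lemma is known. The skew-symmetry is used in
\cite[Section 4]{BEJKL} and \cite[Section 8]{AE}, and the last assertion is
\cite[Lemma 2.2.1]{FS}.
\end{remark}

\section{The structure of $B_{n,2}$}

\subsection{The main theorem}
For $n\ge2$, let $P_n$ consist of the permutations
\[
(2,3)^{\delta_2}(3,4)^{\delta_3}\cdots(n-1,n)^{\delta_{n-1}},
\qquad \delta_k=0\text{ or }1,
\]
of $1,\ldots,n$. As in \cite{DKM}, the product is composition of maps, so the
rightmost factor acts first.

\begin{theorem}[{\cite[Theorem 3.1]{DKM}}]\label{Basis}
Let $n\ge2$ and $\bi\in(\mathbb Z_{>0})^n$. The classes of
\[
\bigl[x_{p(1)}^{i_{p(1)}}\cdots x_{p(n-1)}^{i_{p(n-1)}},\,
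x_{p(n)}^{i_{p(n)}}\bigr],\qquad p\in P_n,
\]
form a basis of $B_{n,2}[\bi]$. Hence $\dim B_{n,2}[\bi]=2^{n-2}$.
\end{theorem}

Let $Q_n$ be the list of the $2^{n-2}$ pairs
$(u,v)=(x_{p(1)}\cdots x_{p(n-1)},\,x_{p(n)})$, $p\in P_n$. Every $u$ begins
with $x_1$, and $Q_2$ consists of $(x_1,x_2)$. Since
$P_{n+1}=P_n\cup P_n\circ(n,n+1)$, the list $Q_{n+1}$ consists of the pairs
\begin{equation}\label{rec}
(uz,v)\quad\text{and}\quad(uv,z),\qquad
\text{where }(u,v)\in Q_n,\ z=x_{n+1}.
\end{equation}
The elements in the theorem are $\pi\{u,v\}$, $(u,v)\in Q_n$, where $\pi$ is
the substitution $x_k\mapsto x_k^{i_k}$, $k\le n$. Put
\[
U_n=B[1^n],\qquad V_n=\{A[1^n],t\}\subset B.
\]

Let $E$ be the exterior algebra on $e_0,e_1,e_2,\ldots$. Its even elements are
central, and its commutators are even. So $L_3(E)=0$, and every homomorphism
$A\to E$ induces a linear map $B\to E$. Let $\psi$ be the homomorphism with
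$\psi(t)=1+e_0$ and $\psi(x_k)=1+e_k$.

We will prove three lemmas, in which $(u,v)$ runs over $Q_n$.

\begin{lemma}\label{Powers}
The substitution $\pi$ maps $U_n$ onto $B[\bi]$.
\end{lemma}

\begin{lemma}\label{Span}
The elements $\{u,v\}$ span $U_n$, and the elements $\{uv,t\}$ span $V_n$.
\end{lemma}

\begin{lemma}\label{Ind}
The elements $\psi\{u,v\}$ are linearly independent, and so are the elements
$\psi\{uv,t\}$.
\end{lemma}

\begin{proof}[Proof of Theorem \ref{Basis}]
The elements $\pi\{u,v\}$ span $B[\bi]$ by Lemmas \ref{Powers} and
\ref{Span}. The homomorphism $\psi_\bi\colon A_n\to E$,
$x_k\mapsto 1+e_k/i_k$, sends $x_k^{i_k}$ to $1+e_k$. It therefore sends the
$\pi\{u,v\}$ to the $\psi\{u,v\}$, which are independent by Lemma \ref{Ind}.
\end{proof}

\subsection{Proof of Lemma \ref{Powers}}
We treat one letter at a time. It suffices to show that, for a letter $x$ and
$m\ge1$, the substitution $x\mapsto x^m$ maps the part of $B$ of degree $1$ in
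$x$ onto the part of degree $m$ in $x$.

The latter is spanned by brackets $\{w,y\}$ with $w$ a word and $y$ a letter.
Let $w'$ be $w$ with every $x$ erased. Move the occurrences of $x$ in $w$ to
the right end, one after another. By \eqref{move}, each move changes the
bracket by an element of the form $\{[a,b]y,x\}$.

If $y=x$, these changes are zero by Lemma \ref{Move}. So by \eqref{power},
\[
\{w,x\}=\{w'x^{m-1},x\}=\tfrac1m\{w',x^m\},
\]
which lies in the image. If $y\ne x$, the changes lie in the image by the case
just treated, and so does the final bracket $\{w'x^m,y\}$. \qed

\subsection{Proof of Lemma \ref{Span}}
We use induction on $n$. The case $n=2$ holds because
$\{x_2x_1,t\}=\{x_1x_2,t\}$. Assume both assertions for $n$, and put
$z=x_{n+1}$. By \eqref{rec}, the two families for $n+1$ are
\begin{align}
&\{uz,v\},\quad \{uv,z\} &&\text{in }U_{n+1},\label{famU}\\
&\{uvz,t\},\quad \{[u,v]z,t\} &&\text{in }V_{n+1},\label{famV}
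\end{align}
with $(u,v)\in Q_n$. Here we have replaced $\{uzv,t\}$ by
$\{uvz,t\}-\{uzv,t\}=\{[u,v]z,t\}$, which affects neither spanning nor
independence.

Let $\sigma$ be the substitution $x_1\mapsto zx_1$. Let $y\neq x_1$ be a
letter, let $w$ be a word containing each of $x_1$ and $z$ once, and let $w'$
be $w$ with $z$ erased. Both $w$ and $\sigma(w')$ become $w'z$ when $z$ is
moved to the right end. So \eqref{move} gives
\begin{equation}\label{step}
\{w,y\}-\sigma\{w',y\}=\{\ell z,y\}=-\{\ell y,z\}
\end{equation}
for some $\ell\in L_2$ of the same multidegree as $w'$.

The space $U_{n+1}$ is spanned by brackets of words with $x_1$ in the first
argument. By \eqref{rules}, it is therefore spanned by brackets $\{w,y\}$ with
$x_1$ in $w$ and $y$ a letter. Applying \eqref{step} to those with $y\ne z$,
we get
\[
U_{n+1}=\sigma U_n+\{A[1^n],z\}.
\]
By induction, the first summand is spanned by the elements
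$\sigma\{u,v\}=\{zu,v\}=\{uz,v\}$. The second is the image of $V_n$ under
$t\mapsto z$, so it is spanned by the $\{uv,z\}$. Thus \eqref{famU} spans
$U_{n+1}$.

Applying \eqref{step} with $y=t$, we get
\[
V_{n+1}=\sigma V_n+\{(L_2\cap A[1^n])\,z,\,t\}.
\]
By induction, the first summand is spanned by the elements
$\sigma\{uv,t\}=\{zuv,t\}=\{uvz,t\}$. In the second, $\{\ell z,t\}$ depends
only on the class of $\ell$ in $U_n$, by Lemma \ref{Move}. So this summand is
spanned by the $\{[u,v]z,t\}$. Thus \eqref{famV} spans $V_{n+1}$. \qed

\subsection{Proof of Lemma \ref{Ind}}
For $n=2$, the elements $\psi\{x_1,x_2\}=2e_1e_2$ and
$\psi\{x_1x_2,t\}=2(e_1+e_2)e_0$ are nonzero. Assume both assertions for $n$,
and put $z=x_{n+1}$. Setting $e_{n+1}=0$ after applying $\psi$ has the same
effect as setting $z=1$ before applying it.

Consider a relation among the images of \eqref{famU}:
\[
\sum\alpha_{u,v}\,\psi\{uz,v\}+\sum\beta_{u,v}\,\psi\{uv,z\}=0.
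\]
Set $e_{n+1}=0$. Since $\{uv,1\}=0$, we obtain
$\sum\alpha_{u,v}\,\psi\{u,v\}=0$, so all $\alpha_{u,v}$ vanish. The elements
$\psi\{uv,z\}$ are the independent elements $\psi\{uv,t\}$ with $e_0$ renamed
$e_{n+1}$. So all $\beta_{u,v}$ vanish too.

Now consider a relation among the images of \eqref{famV}:
\[
\sum\alpha_{u,v}\,\psi\{uvz,t\}+\sum\beta_{u,v}\,\psi\{[u,v]z,t\}=0.
\]
Set $e_{n+1}=0$. Since $\{[u,v],t\}=0$, we obtain
$\sum\alpha_{u,v}\,\psi\{uv,t\}=0$, so all $\alpha_{u,v}$ vanish. As
$\psi\{u,v\}$ is central,
\[
\psi\{[u,v]z,t\}=2\,\psi\{u,v\}\,e_{n+1}e_0.
\]
The $\psi\{u,v\}$ are independent and involve only $e_1,\ldots,e_n$. So all
$\beta_{u,v}$ vanish too. \qed

\medskip
This completes the proof of Theorem \ref{Basis}.

\begin{remark}
Lemma \ref{Powers} extends the collection of powers carried out for $n\le3$ in
\cite[Section 1]{FS} and \cite[Section 2]{DKM}. Setting $e_{n+1}=0$ corresponds
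to the first step of the independence proof in \cite{DKM}, which discards the
terms containing $dx_{n+1}$. The second family $\{uv,t\}$ takes the place of
the matrix computation that follows there. Evaluation in $E$ is a classical
method in the theory of polynomial identities; see \cite{KR}, and \cite{R} for
central polynomials. Those papers work modulo the ideal generated by $L_3$,
rather than modulo $L_3$ itself.
\end{remark}

\begin{remark}
The proof of spanning divides only by $i_1,\ldots,i_n$, and a relation over a
subring of $\C$ is also a relation over $\C$. So the theorem holds, with the
same basis, over $\mathbb Z[1/(i_1\cdots i_n)]$. See \cite{BEJKL} for the
torsion that occurs over $\mathbb Z$.
\end{remark}

\section{The Feigin--Shoikhet isomorphism}

Let $\Omega$ be the algebra of polynomial differential forms on $\C^n$. The
Fedosov product of even forms is
$\alpha*\beta=\alpha\wedge\beta+d\alpha\wedge d\beta$. The injective map
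$j(\alpha)=\alpha+d\alpha$ from even forms to $\Omega$ satisfies
$j(\alpha*\beta)=j(\alpha)\wedge j(\beta)$ (compare \cite{CQ}). In particular
$*$ is associative, and there is a homomorphism
$\phi_n\colon A_n\to(\Omega^{\mathrm{even}},*)$ with $\phi_n(x_k)=x_k$. Since
$\phi_n[a,b]=2\,d\phi_n(a)\wedge d\phi_n(b)$, it sends commutators to closed
forms and kills $L_3(A_n)$.

\begin{corollary}[\cite{FS}]
The map $\phi_n$ induces an isomorphism from $B_{n,2}$ to the space of closed
even forms of positive degree.
\end{corollary}

\begin{proof}
Give $dx_k$ the multidegree of $x_k$, so that $\phi_n$ preserves multidegrees.
Both spaces vanish in multidegrees involving at most one variable. After
discarding the variables that do not occur, we may assume that $n\ge2$ and
work in a multidegree $\bi\in(\mathbb Z_{>0})^n$.

Let $\rho\colon\Omega\to E$ be the homomorphism with $\rho(x_k)=1$ and
$\rho(dx_k)=e_k/i_k$. Then $\rho\circ j\circ\phi_n=\psi_\bi$, as one checks on
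the generators. We saw that $\psi_\bi$ sends a basis of $B_{n,2}[\bi]$ to
independent elements. So $\phi_n$ is injective on $B_{n,2}[\bi]$.

The forms of multidegree $\bi$ are $x_1^{i_1}\cdots x_n^{i_n}\,\omega$, where
$\omega$ lies in the exterior algebra on the $dx_k/x_k$. The differential
multiplies $\omega$ by $\theta=\sum_k i_k\,dx_k/x_k\ne0$. Taking $\theta$ as one
of the $n$ generators of this exterior algebra, we see that the closed even
forms correspond to the odd elements in the other $n-1$ generators. They form
a space of dimension $2^{n-2}=\dim B_{n,2}[\bi]$, so $\phi_n$ is also
surjective.
\end{proof}

\end{document}
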